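# The Complexity of Continuous Dynamic Time Warping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous Dynamic Time Warping (CDTW) can be computed exactly in polynomial time for curves on a line. Whether this extends to the plane under polygonal norms has been open, and the best polynomial-time approximation factor known there is 5. We show that the cost functions propagated by exact algorithms have $n^{\Theta(\log n)}$ pieces in the worst case. Exact CDTW can be computed in quasi-polynomial time under every polyhedral norm in every dimension. It cannot be computed in polynomial time, even in the $\ell_1$-plane, unless FPT = W[2]. In contrast, we give a $(1+\varepsilon)$-approximation in $\tilde O(n^2/\varepsilon^2)$ time, both for the $\ell_1$-plane and for Euclidean space of any fixed dimension.

## 1. Introduction

Let $P,Q$ be polygonal curves in a normed space, parametrised by arc length, with $n_1$ and $n_2$ segments. Put $n=n_1+n_2$ and $h(x,y)=\|P(x)-Q(y)\|$. A path in the parameter rectangle is *monotone* if both coordinates are nondecreasing along it. Its cost is $\int h\,(dx+dy)$.

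For $a\preceq b$ in the coordinatewise order, let $\mathrm{opt}(a,b)$ be the least cost of a monotone path from $a$ to $b$. Then $\mathrm{cdtw}(P,Q)$ is the value of $\mathrm{opt}$ between the extreme corners [1, 4]. The vertices of the curves divide the rectangle into *cells*, whose sides are *borders*. The restriction of $\mathrm{opt}(0,\cdot)$ to a border is a *border function*.

### Previous results

- Buchin, Nusser and Wong [3] compute CDTW exactly in $O(n^5)$ time in dimension one, by propagating piecewise quadratic border functions.
- Buchin, Buchin, Swiadek and Wong [4] give an exact algorithm for polygonal norms in the plane. Whether its number of pieces is polynomial is left open in [4, 5]. Under the Euclidean norm, the numbers involved can be transcendental [4].
- The same authors [5] give a 5-approximation in $O(n^5)$ time for the $\ell_1$-plane, and a $(5+\varepsilon)$-approximation in $O(n^5/\sqrt\varepsilon)$ time for any fixed planar norm. They leave higher dimensions open.
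- Maheshwari, Sack and Scheffer [2] give a Euclidean $(1+\varepsilon)$-approximation in pseudo-polynomial time $\tilde O(\zeta^4n^4/\varepsilon^2)$, where $\zeta$ is the largest ratio of segment lengths.
- Ergür and Khowala [6] state an approximation scheme with running time $\tilde O(n^{19/6}\varepsilon^{-10/3})$ for a different functional, which uses squared distances and Euclidean length in parameter space.

### New results

In Theorems 1 and 2, inputs are rational and time means bit complexity.

**Theorem 1.** Consider the plane under $\ell_1$ or $\ell_\infty$.

(a) There are curves with $n$ segments for which one border function has $n^{\Omega(\log n)}$ quadratic pieces.

(b) Suppose CDTW can be computed in polynomial time, or $(1+\varepsilon)$-approximated in time polynomial in the input size and $\log(1/\varepsilon)$. Then $k$-Dominating Set on $N$ vertices is solvable in time $2^{O(k)}N^{O(1)}$, so FPT = W[1] = W[2]. Moreover, CNF-SAT with $v$ variables and $m$ clauses is then solvable in time $2^{O(\sqrt v)}m^{O(1)}$.

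**Theorem 2.** Let the norm be the maximum of $q$ given linear forms, in any dimension. Every border function has $(nq)^{O(\log(nq))}$ quadratic pieces. CDTW is rational and can be computed in time $(nq)^{O(\log(nq))}$ times a polynomial in the input size.

Thus the exact planar problem is not in P unless FPT = W[2], and it is not NP-hard unless NP has quasi-polynomial algorithms. We do not use the Exponential Time Hypothesis.

For the last theorem, a *primitive* is the computation of CDTW between two possibly degenerate segments, or of the point of a segment nearest to a given point.

**Theorem 3.** In any normed space, CDTW can be $(1+\varepsilon)$-approximated using $O(n_1n_2\,\varepsilon^{-2}\log^3(n/\varepsilon))$ real-RAM operations and primitives.

Primitives take constant time for fixed polygonal norms in the plane. They also take constant time for the Euclidean norm in any fixed dimension, given square roots and logarithms. Every other fixed planar norm costs an extra factor $O(\varepsilon^{-1/2})$. None of these bounds depends on $\zeta$.

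### Credit for ideas

Non-crossing optimal paths are used in [3]. The halving argument in Section 4 is modelled on Gusfield's bound for parametric shortest paths, which Carstensen showed to be tight (see [7]). The passage between chains and area-preserving maps is the standard one from the theory of twist maps. Computing by conjugation is inspired by Barrington's theorem [8]. Nearest points on borders, which we use in Section 5, also appear in [9].

## 2. Preliminaries

Write $r_+=\max(r,0)$. The function $h$ is 1-Lipschitz in each variable and convex on each cell.

A monotone path can be described by the 1-Lipschitz function $u(t)$, where $t=x+y$ and $u=x-y$. Its cost is then $\int h\,dt$. Optimal paths exist by compactness. Requiring piecewise smooth paths, as in [4, 5], does not change the infimum.

A path from $a$ to $b$ can also be described by a nondecreasing function $x(y)$ with values in $[a_1,b_1]$. Put
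$$\omega=h_x-h_y,\qquad \Omega(x,y)=\int_{a_1}^x\omega(s,y)\,ds .$$
Green's theorem gives
$$\mathrm{cost}=\int_{a_2}^{b_2}h(a_1,y)\,dy+\int_{a_1}^{b_1}h(x,b_2)\,dx+\int_{a_2}^{b_2}\Omega(x(y),y)\,dy. \tag{1}$$
So a path is optimal if $x(y)$ minimises $\Omega(\cdot,y)$ for almost every $y$. Note that $\Omega$ is 2-Lipschitz in $x$.

## 3. Lower bounds

We work in the $\ell_\infty$-plane, which is rationally isometric to the $\ell_1$-plane. We show that curves can realise certain chain minimisation problems, that chains can simulate compositions of shears, and that shears can evaluate formulas.

### 3.1 Two gadgets

Fix $\eta=1/100$. For $\sigma=\pm1$, define the convex function $\varphi_\sigma$ by $\varphi_\sigma(0)=0$ and
$$(\varphi_\sigma')^{-1}(\pi)=\alpha_\sigma\pi+\beta_\sigma\pi_+,\qquad (\alpha_+,\beta_+)=(\tfrac52,-\tfrac3{10}),\quad(\alpha_-,\beta_-)=(\tfrac43,\tfrac2{15}).$$

In the gadget of sign $\sigma$, put $\gamma=\sigma/5$ and $Q(y)=(-\gamma y,-y)$, where $y$ ranges over an interval containing $[-1000,1000]$. The *middle* of $P$ consists of four segments $e_1,\dots,e_4$ with the following vertices:
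$$\begin{aligned}
\sigma=+:&\quad(1,-1),\ (31,-16),\ (25,-28),\ (658+3\eta,-28),\ (218+3\eta,-116);\\
\sigma=-:&\quad(1,-1),\ (17,-9),\ (23,-31),\ (-543-3\eta,-31),\ (-118-3\eta,-116).
\end{aligned}$$
It is preceded by an *entry window* of direction $(1,0)$ and followed by an *exit window* of direction $(-\sigma,0)$. Each window is a segment of length $2\eta$, with arc-length coordinate in $[-\eta,\eta]$.

Let $T_\sigma(z,z')$ be the CDTW of $Q$ and the part of $P$ from position $z$ in the entry window to position $z'$ in the exit window.

**Lemma 4.** Up to an affine function whose linear coefficients are absolute constants,
$$T_\sigma(z,z')=\varphi_\sigma(z'-z)-\tfrac12A_\sigma z^2-\tfrac12B_\sigma z'^2,$$
where $A_+=\frac56$, $B_+=\frac34$ and $A_-=B_-=\frac54$.

*Proof.* The statement is invariant under a common shift of $z$ and $z'$, so let both range over $[-2\eta,0]$.

Put $\Delta=P(x)-Q(y)$. There are four sectors:

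| sector | S | E | W | N |
|---|---|---|---|---|
| $h$ | $-\Delta_2$ | $\Delta_1$ | $-\Delta_1$ | $\Delta_2$ |
| $\omega$ | $1-P_2'$ | $P_1'-\gamma$ | $\gamma-P_1'$ | $P_2'-1$ |

As $y$ increases, each point of $P$ passes from S through E or W to N. The four middle segments satisfy $|P_1'-\gamma|\le1-P_2'$. Hence on the middle, $\omega$ is nonincreasing in $y$.

At $y=0$ the middle splits as follows, where "side" means E for $\sigma=+$ and W for $\sigma=-$.

| | $e_1$, E | $e_2$, E | $e_2$, S | $e_3$, S | $e_3$, side | $e_4$, side |
|---|---|---|---|---|---|---|
| length ($+$) | 30 | 10 | 2 | 3 | $630+3\eta$ | 440 |
| $\omega$ ($+$) | 4/5 | −7/10 | 2 | 1 | 4/5 | −6/5 |
| length ($-$) | 16 | 11 | 11 | 54 | $512+3\eta$ | 425 |
| $\omega$ ($-$) | 6/5 | 26/55 | 2 | 1 | 4/5 | −6/5 |

In both cases the integral of $\omega$ over the middle is $12\eta/5$.

Now let $0\le y\le\frac12$. The sector boundary on $e_2$ advances at rate $4/5$ for $\sigma=+$ and $11/10$ for $\sigma=-$. The boundary on $e_3$ recedes at rate $6/5$. The integral over the middle is therefore
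$$\tfrac{12}5\eta-(1+\gamma)(\tfrac{11}5-\gamma)\,y. \tag{2}$$
The exit window lies in the side sector and has $\omega=-6/5$. Put $\xi=-(1+\gamma)y$. On the entry window, $\omega=1$ before position $\xi$ and $\omega=1-\gamma$ after it. So the integral of $\omega$ from $z$ to $z'$ is
$$D=(\xi-z)+\gamma(z-\xi)_++\tfrac65(\xi-z'). \tag{3}$$
This is strictly increasing in $\xi$ and vanishes at some $\xi$ between $z$ and $z'$. Let $y^*\in[0,\frac12]$ be the corresponding value of $y$.

We claim that $\Omega(\cdot,y)$ is minimised at the entry point $z$ for $y<y^*$, and at the exit point $z'$ for $y>y^*$.

- For $0\le y\le\frac12$, the table shows that $\Omega\ge0$ up to the start of $e_4$, and that $\Omega$ decreases afterwards. So the sign of $D$ decides.
- For $y<0$, we have $\omega(\cdot,y)\ge\omega(\cdot,0)$, including on both windows. Since $D\ge0$ at $y=0$, it follows that $\Omega\ge0$.
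- For $y>\frac12$, every suffix of the middle has nonpositive integral, because this holds at $y=\frac12$. By (2), the whole middle contributes less than $-0.9$. The exit window contributes at most $0$, and the entry window at most $4\eta$. So every suffix integral is nonpositive.

By (1), an optimal path waits at $z$ until $y^*$, moves to $z'$, and waits there.

It remains to differentiate its cost. The derivative with respect to the switching height is $-D=0$, so we may hold $y^*$ fixed. Let $\xi$ be the root of (3), and put $\pi=\frac65(z'-\xi)/(1+\gamma)$. By (3), $(1+\gamma)\pi=(\xi-z)+\gamma(z-\xi)_+$. Thus
$$z'-z=\begin{cases}(1+\gamma)(\frac56+1)\,\pi,&\pi\ge0,\\ (1+\gamma)(\frac56+\frac1{1-\gamma})\,\pi,&\pi\le0.\end{cases}$$
This says exactly that $\pi=\varphi_\sigma'(z'-z)$.

At the entry point, $h(z,y^*)=1-y^*+(z-\xi)_+$. Before $y^*$, we have $h_x=1$ for a time $(z-\xi)_+/(1+\gamma)$ and $h_x=0$ otherwise. Therefore
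$$\partial_zT_\sigma=-h(z,y^*)+\frac{(z-\xi)_+}{1+\gamma}=-1-\frac z{1+\gamma}-\pi .$$
At the exit point, $h=\mathrm{const}-z'+y/5$ until the point enters N at time $y_N=\mathrm{const}-\frac54z'$. Afterwards $h_x=0$. Therefore
$$\partial_{z'}T_\sigma=h(z',y^*)-(y_N-y^*)=\mathrm{const}-\Big(\frac6{5(1+\gamma)}-\frac14\Big)z'+\pi .$$
Integrating proves the lemma. ∎

### 3.2 Curves realise chains

A *chain* of length $L\ge1$ is a function
$$E(z_0,\dots,z_L)=\sum_{j=1}^L\varphi_{\sigma_j}(z_j-z_{j-1})+\sum_{j=0}^LU_j(z_j),$$
where the $U_j$ are rational quadratics with $|U_j'(0)|,|U_j''|\le1/10$. For $|z|\le\eta$, let $F(z)$ be the minimum of $E$ over $[-\eta,\eta]^{L+1}$ subject to $z_L=z$.

**Lemma 5.** Given a chain, one can construct in polynomial time curves $P,Q$ with $O(L)$ segments and a rational $C$ such that $\mathrm{cdtw}(P,Q)=C+\min F$. One border function of these curves equals $F$ plus a quadratic.

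*Proof.* **The curve $P$.** Take gadgets $0,\dots,L+1$ with signs $+,\sigma_1,\dots,\sigma_L,+$. Place them by translations and coordinate reflections so that each entry window coincides, with its direction, with the preceding exit window. Reflect every second gadget vertically.

The resulting curve $P$ has length $O(L)$ and windows $I_{-1},\dots,I_{L+1}$, where gadget $j$ joins $I_{j-1}$ to $I_j$. It lies in a horizontal strip of height 115, and the windows alternate between the two boundary lines.

Let $d_j(x)$ be the distance of $P(x)$ from the line containing $I_j$. If $d_j(x)<1$, then $x$ is within $5d_j(x)$ of a window on that line.

**The curve $Q$.** Let $H$ be a sufficiently large constant times $L$, and let $R$ be a sufficiently large constant times $L^2H$. Follow the line of each gadget from distance $R$ on one side of the strip to distance $R$ on the other. The first line starts, and the last ends, at distance $H$ instead. The *near part* of a line is its part within distance $H$ of the strip.

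Join line $j$ to line $j+1$ by a *loop* with parameters $\mu_j\in[1,4]$ and $o_j=O(1)$, as follows. Use coordinates in which $I_j$ is centred at the origin and points right, with the strip below it. Put $\tau=2/\mu_j-1\in[-\frac12,1]$. The loop travels horizontally at height $R$ and visits both points
$$\big(o_j\pm(R-(1+\tau)H),\,R\big).$$
From each it makes a *spike* to $\big(o_j\pm(R-\tau H),\,R-\tau H\big)$ and back. Outside near parts and spikes, $h$ equals the vertical distance for every point of $P$.

Suppose $P$ waits at $z\in I_j$. At distance $s$ from the tip of the left spike,
$$h=Q_2+\big(z-o_j-(1+\tau)s\big)_+ .$$
This spike therefore costs a constant plus $(z-o_j)_+^2/(1+\tau)$. The right spike is symmetric. So waiting at $z$ between near parts $j$ and $j+1$ costs
$$\mathrm{const}+\tfrac12\mu_j(z-o_j)^2. \tag{4}$$

**Waiting is optimal.** Take any path $x(y)$. Let $a_j\le b_j$ be its values at the beginning and end of loop $j$, and put
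$$e=\max_{0\le j\le L}\big(d_j(a_j)+b_j-a_j\big).$$

There are points $z_j\in I_j$ within $O(Le)$ of both $a_j$ and $b_j$. This is trivial if $e\ge1$. Otherwise, $a_j$ is within $5e$ of a window $I_{i_j}$ with $i_j\equiv j\pmod 2$. The indices $i_j$ are nondecreasing, and hence strictly increasing. Parity gives $i_0\ge0$ and $i_L\le L$, so $i_j=j$.

Replace $x(y)$ by $z_j$ between near parts $j$ and $j+1$. In near part $j$, clamp it to $[z_{j-1},z_j]$, where $z_{-1}$ and $z_{L+1}$ are the ends of $P$. We compare costs using (1).

Up to functions of $y$, the function $\Omega$ equals:

- $d_j(x)-x$ on the way out to loop $j$, which is nonincreasing in $x$;
- $d_j(x)$ on the horizontal parts of the loop, which is minimal at $z_j$;
- $d_j(x)+x$ on the way back, which is nondecreasing in $x$.

The ways out and back each last $R-H$. On these three portions we therefore save at least $(R-H)(d_j(a_j)+b_j-a_j)$. The total saving is at least $(R-H)e$.

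The near parts and spikes have total length $O(LH)$, and on them $x(y)$ changes by $O(Le)$. We lose $O(L^2He)$ there. By the choice of $R$, the new path is no more expensive.

**Choosing the parameters.** It follows that CDTW is the minimum, over $z_0,\dots,z_L$, of the sum of the gadget costs and the terms (4). In the first and last gadgets the argument of $\varphi_+$ is nonnegative, so there $\varphi_+$ is a quadratic with second derivative $5/11$. Set
$$\mu_j=B_{\sigma_j}+A_{\sigma_{j+1}}+U_j''-\tfrac5{11}\,[\,j\in\{0,L\}\,].$$
This lies in $[1,4]$, since $\frac{19}{12}-\frac1{10}-\frac5{11}>1$. Choose $o_j$ to make the linear coefficient of $z_j$ equal to $U_j'(0)$. By Lemma 4, $o_j=O(1)$, and the sum is $E$ plus a computable constant.

Finally, consider paths ending at $z\in I_L$ at the end of loop $L$. The same replacement works with $z_L=b_L=z$. There is no way back from this loop, but the way out alone saves $(R-H)(d_L(a_L)+b_L-a_L)$. So this border function is $F$ plus a quadratic. ∎

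### 3.3 Chains simulate shears

Consider an auxiliary plane with coordinates $(x,p)$ and the maximum norm. We call $p$ the *height*. Define the shears
$$X_f(x,p)=(x+f(p),\,p),\qquad Y_f(x,p)=(x,\,p+f(x)).$$
A *letter of strength $c$* is a map $X_f$ or $Y_f$ with $f(t)=\pm c\,(t-\theta)_+$ and rational threshold $|\theta|\le2$. A *word* is a composition of letters of the same strength. Its inverse is a word of the same length.

For a word $W$, let $p_W(x)$ be the height of $W(x,0)$. Let $S_W(x)$ be the integral of $p\,dx$ along the image under $W$ of the segment from $(0,0)$ to $(x,0)$.

**Lemma 6.** Let $W$ have length at most $\ell$ and rational strength $c\le1/(C_0\ell^3)$, where $C_0$ is a large constant. In polynomial time one can construct a chain of length $O(\ell)$ and rationals $\lambda,\rho>0$, $b_0\in(0,1]$ and $C$ with the following properties. Put $J=S_W-\frac12b_0p_W^2$.

1. $\min F\ge C+\lambda\inf_{\mathbb R}J$.
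2. There is a continuous strictly increasing map $z:[-1,1]\to(-\eta,\eta)$ with $F(z(x))=C+\lambda J(x)$ and $F'(z(x))=\rho\,p_W(x)$.

*Proof.* Put $\varepsilon=5c/6$, and let $\rho$ be a sufficiently small constant times $\varepsilon$. Multiply all thresholds by $\rho$. This conjugates $W$ by a dilation. Call the new word $\widetilde W$.

Write $\{f,g\}=f_xg_p-f_pg_x$, and abbreviate $\alpha_j=\alpha_{\sigma_j}$, $\beta_j=\beta_{\sigma_j}$. We will choose signs $\sigma_j$ and affine functions $\Pi_0,\dots,\Pi_{L+1}$ on the plane, with $\Pi_0=\Pi_{L+1}=p$. They determine
$$Z_0=(x-p)/\varepsilon,\qquad Z_j=Z_{j-1}+\alpha_j\Pi_j ,$$
and we require
$$\{Z_j,\Pi_j\}=\{Z_j,\Pi_{j+1}\}=1/\varepsilon. \tag{5}$$
By (5), $\Pi_{j+1}-\Pi_j$ is an affine function of $Z_j$. Define $U_j$ by $U_j(0)=0$ and $U_j'(Z_j)=\Pi_{j+1}-\Pi_j$. Also define
$$G_j(w)=w+\varepsilon\beta_j\,\Pi_j(w)_+\,(\partial_p\Pi_j,\,-\partial_x\Pi_j).$$
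The map $G_j$ preserves $\Pi_j$, and
$$Z_j(G_jw)=Z_{j-1}(w)+(\varphi_{\sigma_j}')^{-1}(\Pi_j(w)). \tag{6}$$

**Choosing the steps.** Write the linear part of the current $Z$ as $((1+\varepsilon s)x-(1-\varepsilon t)p)/\varepsilon$. Initially $s=t=0$. If the next $\Pi$ has linear part $ax+bp$, then (5) requires
$$(1+\varepsilon s)b+(1-\varepsilon t)a=1,$$
and the step adds $\alpha_j(a,b)$ to $(s,t)$. In particular, the same $\Pi$ can be used repeatedly, and the coefficients $\beta_j$ then add.

Four steps of sign $+$ have total $\beta=-6/5$. Nine steps of sign $-$ have total $\beta=6/5$. When $s=0$, such a block with $\Pi=p-\theta$ gives either $X$-letter. When $t=0$, such a block with $\Pi=x-\theta$ gives either $Y$-letter.

A *neutral block* uses all thirteen steps with the same linear $\Pi$. It acts as the identity and has total $\alpha=22$.

- Choosing $a=-s/22$ changes $(s,t)$ to $\big(0,\frac{22+s+t}{1+\varepsilon s}\big)$.
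- Choosing $b=-t/22$ changes $(s,t)$ to $\big(\frac{22+s+t}{1-\varepsilon t},0\big)$.

Put a suitable neutral block before each letter, and a final one that makes $s=0$. Then $G_L\cdots G_1=\widetilde W$.

Inductively, $0\le s,t=O(\ell)$: each block adds at most 22 to $s+t$ and then multiplies it by $1+O(\varepsilon\ell)$. Hence $a,b=O(\ell)$. The constant terms of the $\Pi_j$ are $O(\rho)$, and those of the $Z_j$ are $O(\ell\rho)$. So $U_j''=O(\varepsilon\ell)$ and $U_j'(0)=O(\rho)$, and we have a valid chain.

Each $G_j-\mathrm{id}$ is $O(\varepsilon\ell^2)$-Lipschitz. Hence each $G_j\cdots G_1-\mathrm{id}$ is $\frac1{10}$-Lipschitz.

**Solving the chain.** Put $w_0=(\rho x,0)$, $w_j=G_jw_{j-1}$ and $z_j=Z_j(w_j)$. By the Lipschitz bound, each map $x\mapsto z_j$ is an increasing homeomorphism of $\mathbb R$. Define the unconstrained value functions
$$F_0=U_0,\qquad F_j(z)=U_j(z)+\min_{v\in\mathbb R}\big(F_{j-1}(v)+\varphi_{\sigma_j}(z-v)\big).$$

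We claim that $F_j'(z_j)=\Pi_{j+1}(w_j)$. This holds for $j=0$. In the inductive step, the derivative of the minimand has the sign of
$$v+(\varphi'_{\sigma_j})^{-1}(F'_{j-1}(v))-z .$$
By (6), the first two terms form the increasing homeomorphism $z_{j-1}\mapsto z_j$. So for $z=z_j$ the unique minimiser is $v=z_{j-1}$. Consequently $F_j'(z_j)=U_j'(z_j)+\Pi_j(w_j)=\Pi_{j+1}(w_j)$.

At the last step, $F_L'(z_L)=\rho\,p_W(x)$ and $\varepsilon\,dZ_L=dx-b_0\,dp$, where $b_0=1-\varepsilon t$. Integration gives
$$F_L(z_L)=C+(\rho^2/\varepsilon)\,J(x).$$
We compute $C$ by evaluating $E$ on the trajectory with $x=0$.

Since $F\ge F_L$, property 1 follows. For $|x|\le2$, all $z_j$ are $O(\rho/\varepsilon)$ and so lie in $(-\eta,\eta)$. There $F=F_L$, which gives property 2. ∎

### 3.4 Shears evaluate formulas

Consider variables $d_1,\dots,d_k\in[N]=\{1,\dots,N\}$ and $m$ clauses, each of the form
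$$d_1\in D_1\ \lor\ \dots\ \lor\ d_k\in D_k\qquad(D_j\subseteq[N]).$$

All words below have length at most $\ell=O(m2^kN)$, regardless of $c$. Fix $c=1/(C_0\ell^3)$. Then all these words and their inverses are 2-Lipschitz. If $f$ is continuous and piecewise linear, vanishes near $-\infty$, and has slopes in $\{0,\pm c\}$, then $X_f$ and $Y_f$ need at most two letters per breakpoint.

**Digits.** For $j=1,\dots,k+1$ we construct a word $\Phi_j$, a set $\mathcal X_j$ of points on the $x$-axis, a radius $r_j$, and a matrix $M_j$ of determinant 1 with lower-left entry $-s_j<0$. They satisfy
$$\Phi_j(w)=a+M_j(w-a)\qquad\text{for }a\in\mathcal X_j,\ |w-a|\le r_j. \tag{7}$$

Start with $\Phi_1=Y_f$, where $f(x)=c(x+2)_+-2c(x+1)_+$. Take $\mathcal X_1=\{0\}$, $r_1=1$ and $s_1=c$. Given level $j$, put
$$t_j=\frac{r_j}{4N},\qquad g_j=s_jt_j,\qquad r_{j+1}=\frac{g_j}8,\qquad\mathcal X_{j+1}=\mathcal X_j+t_j[N].$$
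For $a\in\mathcal X_j$, the map $\Phi_j$ sends $a+d\,t_j$ to height $-d\,g_j$. This height does not depend on $a$.

Let $f_j$ be the triangular wave with slopes $\pm c$ and support $[-(N+\frac12)g_j,-\frac12g_j]$ such that
$$f_j(p)=c\,(p+d\,g_j)\qquad\text{for }|p+d\,g_j|\le g_j/4,\ d\in[N].$$
Set $\Phi_{j+1}=\Phi_j^{-1}X_{f_j}\Phi_j$.

If $w$ is within $r_{j+1}$ of $a+d\,t_j$, then the height of $\Phi_jw$ is within $g_j/4$ of $-d\,g_j$. Also $|\Phi_{j+1}w-w|\le cg_j/2$, so both $w$ and $\Phi_{j+1}w$ are within $r_j$ of $a$. Thus (7) holds at level $j+1$ with
$$M_{j+1}=M_j^{-1}\begin{pmatrix}1&c\\0&1\end{pmatrix}M_j,\qquad s_{j+1}=c\,s_j^2 .$$

The word $\Phi_j$ has length $O(2^jN)$ and fixes the origin. All parameters have $O(2^k\log(N/c))$ bits.

An assignment $d=(d_1,\dots,d_k)$ has the *code point* $x(d)=\sum_jd_jt_j\in(0,\frac12)$. It lies within $r_{j+1}/2<t_j$ of its $j$-th partial sum, so the $N^k$ code points are distinct.

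**Proof of Theorem 1(a).** For $W=\Phi_{k+1}$, every code point is an isolated zero of $p_W$, by (7). By Lemma 6, $F'$ has $N^k$ isolated zeros, so $F$ has at least $N^k$ pieces. Take $N=2^k$ and $m=1$. Lemma 5 gives curves with $O(4^k)$ segments and a border function with at least $2^{k^2}$ pieces. ∎

**Clauses.** Put $\delta=c\,r_{k+1}/(4k)$. For a condition $d_j\in D$, let $f$ be a sum of trapezoids of height $\delta$ and slopes $\pm c$, one for each $d\in D$. The trapezoid for $d$ equals $\delta$ on $|p+d\,g_j|\le g_j/4$, so its support lies in $|p+d\,g_j|<g_j/2$.

The word $\Phi_j^{-1}X_f\Phi_j$ moves every point by at most $2\delta$. Within distance $r_{k+1}/2$ of a code point, (7) describes it exactly:

- if the condition is false, it is the identity;
- if the condition is true, it is translation by $\delta M_j^{-1}(1,0)^{\mathsf T}$, which raises the height by $\delta s_j$.

Let $\Gamma_i$ be the composition of these $k$ words for clause $i$. Put $\theta=\delta s_k/3$. We obtain two properties.

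**(i)** If $d$ satisfies clause $i$, then $\Gamma_i(x(d),0)$ has height at least $3\theta$. Indeed, all intermediate points remain within $2k\delta\le r_{k+1}/2$ of the code point.

**(ii)** For every $x\in\mathbb R$ there is an assignment such that $\Gamma_i$ fixes $(x,0)$ whenever this assignment violates clause $i$. To see this, choose $d_j$ so that $-d_jg_j$ is nearest to the height of $\Phi_j(x,0)$. Every trapezoid belonging to another value of $d_j$ vanishes at that height.

**Counting satisfied clauses.** Let $f$ now be the trapezoid with support $[\theta,2\theta]$, slopes $\pm c$, and height $\delta_*=c\theta/(24m^2)$. Put $K(p)=\int_{-\infty}^pf$ and $\kappa=K(\infty)\ge\delta_*\theta/2$. Define
$$\Psi_i=\Gamma_i^{-1}X_f\Gamma_i,\qquad W=\Psi_m\cdots\Psi_1 .$$

**Lemma 7.** If the clauses are simultaneously satisfiable, then $J(x)=-m\kappa$ for some $x\in(0,\frac12)$. Otherwise $J\ge-(m-\frac12)\kappa$ everywhere.

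*Proof.* An *action* of a word $\Phi$ is a function $\mathcal A_\Phi$ with $d\mathcal A_\Phi=\Phi^*(p\,dx)-p\,dx$. Every shear has one. For $X_f$ it is $pf(p)-K(p)$. Actions compose by $\mathcal A_{\Phi'\Phi}=\mathcal A_\Phi+\mathcal A_{\Phi'}\circ\Phi$.

Let $\Sigma$ be the horizontal segment from $\Gamma_iw$ to $X_f\Gamma_iw$, and let $\bar p$ be its height. Then
$$\mathcal A_{\Gamma_i}(\Psi_iw)-\mathcal A_{\Gamma_i}(w)=\bar pf(\bar p)-\int_{\Gamma_i^{-1}\Sigma}p\,dx .$$
Since $\Gamma_i\Psi_i=X_f\Gamma_i$, an action of $\Psi_i$ is
$$\mathcal A_i(w)=-K(\bar p)+\int_{\Gamma_i^{-1}\Sigma}p\,dx. \tag{8}$$
Each $\Psi_i$ fixes the origin, and $\mathcal A_i$ vanishes there. With $w_0=(x,0)$ and $w_i=\Psi_iw_{i-1}$, we therefore have
$$S_W(x)=\sum_{i=1}^m\mathcal A_i(w_{i-1}).$$

At a satisfying code point, (i) shows that every $\Sigma$ is a single point and every $K(\bar p)$ equals $\kappa$. So $p_W=0$ and $J=-m\kappa$.

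Now suppose the clauses are unsatisfiable, and fix $x$. Each curve $\Gamma_i^{-1}\Sigma$ has length at most $2\delta_*$. These curves join $w_0,\dots,w_m$, so they all stay within $2m\delta_*$ of $w_0$. The integrals in (8), together with $\frac12b_0p_W^2$, therefore contribute at most $6m^2\delta_*^2\le\kappa/2$ in absolute value.

By (ii), some $\Gamma_i$ fixes $w_0$. For this $i$ we have $|\bar p|\le4m\delta_*\le\theta$, so $K(\bar p)=0$. Each of the other $m-1$ values of $K$ is at most $\kappa$. ∎

**Proof of Theorem 1(b).** Lemmas 5–7 construct, in time $(m2^kN)^{O(1)}$, two curves and a threshold such that CDTW is at most the threshold exactly when the clauses are satisfiable. The gap $\lambda\kappa/2$ has polynomial bit length. An approximation with polynomially bounded $\log(1/\varepsilon)$ therefore also decides the instance.

For Dominating Set, let $d_1,\dots,d_k$ range over the vertices. For each vertex, use the clause that some $d_j$ lies in its closed neighbourhood. This problem is W[2]-complete [10].

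For CNF-SAT, split the variables into $k=\lceil\sqrt v\rceil$ groups of at most $k$ variables each. Let $d_j\in[2^k]$ encode the assignment to group $j$. ∎

## 4. The quasi-polynomial upper bound

### 4.1 A bound for submodular chains

A function $K:\mathbb R^2\to[0,\infty]$ is *submodular* if $K(w\vee w')+K(w\wedge w')\le K(w)+K(w')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

Call $K$ an *$M$-kernel* if it is submodular and its finite domain is a compact convex polygon, possibly degenerate, on which it is $C^1$ and piecewise quadratic. The domain and the pieces must be cut out by at most $M$ lines.

**Lemma 8.** Let $K_1,\dots,K_L$ be $M$-kernels, where $L,M\ge2$. The function
$$F(z)=\min\Big\{\sum_jK_j(z_{j-1},z_j):\ z_0=0,\ z_L=z\Big\}$$
has $(LM)^{O(\log L)}$ quadratic pieces on any interval where it is finite.

*Proof.* **Smoothing.** For $w=(z,z')$ and small $\varepsilon>0$, replace each kernel by
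$$K^\varepsilon(w)=\min_{v}\big(K(v)+\|w-v\|_2^2/\varepsilon\big)+\varepsilon(z-z')^2 .$$
The minimand is strongly convex in $v$, so $K^\varepsilon$ is $C^1$ on $\mathbb R^2$. For each face of the subdivision of the domain, the optimality conditions for $v$ on that face are linear. Hence $K^\varepsilon$ is quadratic on the faces of an arrangement of $M^{O(1)}$ lines.

Partial minimisation preserves submodularity [11]. So the mixed derivative of $K^\varepsilon$ is at most $-2\varepsilon$ on every piece.

By compactness, the smoothed value functions converge pointwise to $F$ wherever it is finite. A uniform bound on the number of pieces passes to the limit, by taking a subsequence along which the breakpoints converge. We may therefore assume that the kernels are smoothed.

**Extremals.** An *extremal* of length $j$ is a sequence $z_0,\dots,z_j$ satisfying
$$\partial_2K_i(z_{i-1},z_i)+\partial_1K_{i+1}(z_i,z_{i+1})=0\qquad(0<i<j).$$
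Put $w_i=(z_{i-1},z_i)$. By the bound on the mixed derivatives, $w_i\mapsto w_{i+1}$ is a piecewise affine homeomorphism of the plane with $M^{O(1)}$ pieces.

The *type* of an extremal records, for each $i$, the relatively open face of the $i$-th arrangement containing $w_i$. The extremals of a given type form a convex set.

A family of extremals is *ordered* if it is totally ordered coordinatewise. It is *anchored* if all its first states $w_1$ lie on one line, or all its last states do. In an ordered anchored family, each type occurs contiguously. Indeed, the anchored states occur in order along their line, they determine the extremals, and each type corresponds to an interval of that line.

Let $C(j)$ be the largest number of types in a finite ordered anchored family, over all runs of at most $j$ consecutive kernels. Then $C(1)\le M^{O(1)}$. We claim that
$$C(j+1)\le C(j)+M^{O(1)}\,C(\lceil j/2\rceil). \tag{9}$$

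Consider such a family of length $j+1$. By symmetry, assume it is anchored at the start. Group its members by the type of their first $j$ states. There are at most $C(j)$ groups. Each splits into at most $M^{O(1)}$ types at the last step, so it suffices to count the groups that split.

In a group that splits, take two members whose states $w_{j+1}$ lie in different faces. Interpolate linearly between their prefixes of length $j$. The interpolants are extremals of the same type, with the same anchor line. By continuity, one of them continues to a state $w_{j+1}$ on a line of the next arrangement. Its state $w_j$ then lies on one of $M^{O(1)}$ fixed lines.

Choose one such interpolant from each group that splits. These have distinct types and form an ordered family. Partition this family according to the line containing $w_j$.

Each part is anchored at *both* ends. So along a part, the type of the first half changes fewer than $C(\lceil j/2\rceil)$ times, and the same holds for the second half. The part therefore has at most $2C(\lceil j/2\rceil)$ members. This proves (9).

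Summing (9) gives $C(L)\le LM^{O(1)}C(\lfloor L/2\rfloor)$. Hence $C(L)\le(LM)^{O(\log L)}$.

Finally, by submodularity the least minimiser defining $F(z)$ is nondecreasing in $z$ [11]. These minimisers form an ordered family of extremals, anchored on the line $z_0=0$. Each type occupies an interval of values $z$. On that interval the minimiser is affine in $z$, so $F$ is quadratic. ∎

### 4.2 Proof of Theorem 2

In each cell, $h$ is the maximum of $q$ affine functions. Call the edges between its affine pieces *creases*.

Let $\mathcal L$ consist of the grid lines and the lines supporting all horizontal, vertical or negatively sloped creases. It has $(nq)^{O(1)}$ members. A monotone path passes each of these lines at most once, from *before* it to *after* it, although it may run along the line.

Cut the rectangle by $\mathcal L$. An edge of a face is *incoming* if the face lies after it, and *outgoing* otherwise. Parametrise edges by $u=x-y$.

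**Costs within a face.** If $a\preceq b$ lie in one closed face, then so does the box they span. All creases inside the face have positive slope. By convexity of $h$, the function $\omega$ is nondecreasing in direction $(1,-1)$. Hence, within the face, it is nondecreasing in $x$ and nonincreasing in $y$.

The least minimiser of $\Omega(\cdot,y)$ is therefore nondecreasing in $y$, and (1) gives
$$\mathrm{opt}(a,b)=\int_{a_2}^{b_2}h(a_1,y)\,dy+\int_{a_1}^{b_1}h(x,b_2)\,dx+\iint_{[a,b]}\min(\omega,0). \tag{10}$$
This is $C^1$, because no crease inside the face is parallel to an axis. It is quadratic once we fix the positions of the box's corners relative to the crease lines, and of its sides relative to the crease endpoints.

Restrict $a$ to an incoming edge and $b$ to an outgoing edge, and use the value $\infty$ when $a\not\preceq b$. The resulting function is submodular: two paths with oppositely ordered endpoints must meet, and we can exchange their tails. It is thus an $(nq)^{O(1)}$-kernel. The same is immediate if one point is fixed, or if both lie on the same edge.

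**There are few itineraries.** Fix an open edge of the arrangement. For each point $b$ on it, choose the optimal path from $0$ to $b$ with pointwise least $u(t)$. This path exists because the optimal paths form a compact set closed under pointwise minimum.

Any two points on a line of $\mathcal L$ satisfy $|\Delta t|\le|\Delta u|$. So if $u(b)<u(b')$, the two chosen paths are ordered at their last common time. Exchanging them for their pointwise minimum and maximum shows that they are ordered at all common times.

Their first points on any line of $\mathcal L$ are ordered in the same way. Otherwise, the inequality $|\Delta t|\le|\Delta u|$ forces the paths to coincide at the earlier of the two hitting times, and then the first points are equal.

The *itinerary* of a path records, for each line it reaches, the vertex or open edge containing its first point on that line. By the ordering just proved, there are $O(|\mathcal L|^2)$ itineraries, and each occupies an interval of targets $b$.

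An itinerary determines the order of the first points. Append $b$ to this list. Consecutive distinct points lie in a common closed face. Either one is a vertex, or both lie on the same edge, or they lie on an incoming and an outgoing edge.

On the interval of an itinerary, $\mathrm{opt}(0,\cdot)$ is therefore the value function of a chain of at most $|\mathcal L|+1$ kernels. Indeed, every solution of the chain gives a path, and the chosen optimal path gives a solution. Lemma 8 now bounds the number of pieces by $(nq)^{O(\log(nq))}$.

**Bit length.** Fix an itinerary and one polygonal piece of each kernel. This gives a rational quadratic program over a polytope, with parameter $z=u(b)$.

As in [12], take a minimiser on a face of least dimension. It is the unique stationary point on the affine hull of that face. Otherwise we could move at constant cost to a smaller face. Hence it solves a nonsingular rational linear system whose right-hand side is affine in $z$.

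By Cramer's rule, every piece of $\mathrm{opt}(0,\cdot)$ has rational coefficients of polynomial bit length. By continuity, the breakpoints are roots of differences of these quadratics. In particular, CDTW is rational.

**Algorithm.** Compute the cost along the bottom and left sides by integration. Process the faces in increasing order of the number of lines they lie after. For $b$ on an outgoing edge, minimise $\mathrm{opt}(0,a)+\mathrm{opt}(a,b)$ over $a$ on the incoming edges, using (10). Store the maximal quadratic pieces of the result.

Each step is a semialgebraic computation in a constant number of variables, so it takes time polynomial in the size of its data [13]. The bounds above apply to every stored function, which proves the theorem. ∎

## 5. A near-quadratic approximation scheme

Write $\mathrm{OPT}=\mathrm{cdtw}(P,Q)$, and measure lengths in parameter space in $\ell_1$. We prove a factor $1+O(\varepsilon)$ for small $\varepsilon$, which suffices after rescaling $\varepsilon$.

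Consider a monotone path of length $T$, cost $c$ and maximum height $\hat h=\max h$. Put $\ell=\min(T,\hat h)$.

- **(A)** We have $\ell^2\le\hat h\ell\le2c$. This follows by integrating the Lipschitz bound over an interval of length $\ell$ containing the maximum.
- **(B)** If the path lies in one cell, its length inside an axis-parallel strip of width $e$ is at most $\min(T,2\hat h+2e)\le2\ell+2e$. Indeed, while one curve moves by at most $e$, the other moves along a segment by at most $2\hat h+e$.

Fix an optimal path. Split it into $r\le n$ cell *visits* at points $a_0,\dots,a_r$, with consecutive cells sharing a border.

On each border choose a minimiser $\nu$ of $h$. If $a_i$ lies on this border, then $|a_i-\nu|\le2h(a_i)$. Applying (A) to the whole optimal path gives
$$|a_i-\nu|\le e_0:=2\ell\le3\sqrt{\mathrm{OPT}},\qquad e_0\hat h\le4\,\mathrm{OPT}. \tag{11}$$

### 5.1 Finding the scale

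**Lemma 9.** With $O(n_1n_2)$ operations and primitives, one can compute $\Lambda$ with $\mathrm{OPT}\le\Lambda\le O(n^4)\,\mathrm{OPT}$.

*Proof.* For a monotone sequence of adjacent cells, let $\nu_0,\dots,\nu_r$ be the origin, the chosen minimisers on the crossed borders, and the final corner. Give the sequence the weight
$$\sum_i\big(\mathrm{opt}(\nu_{i-1},\nu_{i-1}\vee\nu_i)+\mathrm{opt}(\nu_i,\nu_{i-1}\vee\nu_i)\big).$$
This is the cost of a walk that goes forward through each cell and then backward along its exit border. Dynamic programming over the borders finds the minimum weight $W$.

To bound $W$ from above, use the cells of the optimal path. Project visit $i$ coordinatewise onto the box $[\nu_{i-1},\nu_{i-1}\vee\nu_i]$, and join its ends to the corners of the box. By (11) and (B), projection moves points by $O(e_0)$ and affects length $O(e_0)$. It does not increase length. The joins and the backward move cost $O(e_0(\hat h+e_0))$. Thus $W=O(n)\,\mathrm{OPT}$.

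Conversely, take a walk of weight $W$. A backward move of length $s$ has maximum height at least $s/2$, so it costs at least $s^2/8$ by (A). The total backward length is therefore $e=O(n\sqrt W)$.

The running coordinatewise maximum of the walk is a monotone path. It moves no faster than the walk and stays within distance $e$ of it. During a forward visit, it differs from the walk only inside two strips of width $e$. By (A) and (B), its cost is at most $W+O(ne(\sqrt W+e))=O(n^3W)$.

Take $\Lambda$ to be a suitable constant times $n^3W$. ∎

### 5.2 The algorithm

If $\Lambda=0$, return 0. Otherwise put
$$\delta=\varepsilon\sqrt\Lambda/n^3,\qquad\tau=\varepsilon\Lambda/n^5,\qquad B=\varepsilon^{-1}\log(n/\varepsilon).$$

The *portals* of a border are its endpoints, its point $\nu$, and its points at distances $\delta(1+\varepsilon)^j\le6\sqrt\Lambda$ from $\nu$, for $j\ge0$. There are $O(B)$ of them. The *grid points* of a border of a cell are its own portals and the projections of the portals on the opposite border.

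Let $\langle v\rangle$ be the least number $\tau(1+\varepsilon)^j\ge v$ with $j\ge0$, except that $\langle v\rangle=\infty$ if $v>2\Lambda$. This rounding takes $O(B)$ values.

For each column of cells, maintain an array $D$ indexed by the sorted $x$-coordinates of all portals on all its horizontal borders. The array stores costs of reaching the current horizontal border at these coordinates. Treat rows symmetrically. Store the arrays in segment trees that support range addition, range minimum and point update in logarithmic time.

Initially, the origin has value 0 and every other entry is $\infty$. Process the cells in lexicographic order, performing three steps in each.

1. For each grid point $g$ on the south or west border, compute $E(g)=\min_a\big(D(a)+\langle\mathrm{opt}(a,g)\rangle\big)$ over array positions $a\preceq g$ on that border.
2. To each entry of the two arrays, add the rounded cost of going straight across the cell. The arrays now refer to the north and east borders.
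3. For each portal $b$ on these borders, replace $D(b)$ by the minimum of $D(b)$ and all values $E(g)+\mathrm{opt}(g,b)$ with $g\preceq b$.

Return the value at the final corner.

The cost in step 1 is monotone in $a$, and the cost in step 2 is convex in the position. After rounding, each is constant on $O(B)$ ranges, which binary search finds. So a cell needs $O(B^2\log(nB))$ operations and primitives. This gives the running time in Theorem 3.

### 5.3 Correctness

Every finite entry is at least the cost of an actual path. So the output is at least OPT.

**A route available to the algorithm.** Let $\pi_i^-\preceq a_i\preceq\pi_i^+$ be the nearest portals on the border containing $a_i$. By (11), both are within $2\varepsilon h(a_i)+\delta$ of $a_i$. Put
$$w_i=\pi_0^-\vee\dots\vee\pi_i^- .$$
Then $\pi_i^-\preceq w_i\preceq a_i$. Since $w_i=w_{i-1}\vee\pi_i^-$, there are two cases.

- If $w_i\ne\pi_i^-$, then $w_i$ lies straight across the cell from $w_{i-1}$. Step 2 offers this move.
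- If $w_i=\pi_i^-$, put $g_{i-1}=\pi_{i-1}^+\wedge\pi_i^-$. This is a grid point on the entry border, and $w_{i-1}\preceq g_{i-1}\preceq w_i$. Steps 1 and 3 offer these two moves.

We obtain a monotone sequence of waypoints from the origin to the final corner. The waypoints with index $i$ lie between $\pi_i^-$ and $\pi_i^+$.

**The cost of this route.** At each time $t=x+y$, move the optimal path along its antidiagonal to the nearest point of the box spanned by the two waypoints enclosing that time. The new $x$-coordinate is a median of three nondecreasing 1-Lipschitz functions of $t$. So the result is a monotone path through all waypoints.

Let visit $i$ have parameters $T_i,c_i,\hat h_i$, and put $e_i=2\varepsilon\hat h_i+\delta$. During this visit, the two paths are within $O(e_i)$ of each other. They differ only within time $e_i$ of the visit's ends, or while the old path is within $e_i$ of a side of the box $[a_{i-1},a_i]$.

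By (B) and then (A), the additional cost during the visit is
$$O\big(e_i\min(T_i,\hat h_i+e_i)\big)=O\big(\varepsilon c_i+\delta\sqrt{c_i}+\delta^2\big).$$
Since $\delta=O(\varepsilon\sqrt{\mathrm{OPT}}/n)$, these terms sum to $O(\varepsilon)\,\mathrm{OPT}$.

In particular, no move of the route costs more than $2\Lambda$. Rounding adds a factor $1+\varepsilon$ and an additive term $O(n\tau)=O(\varepsilon)\,\mathrm{OPT}$. This proves Theorem 3. ∎

### 5.4 Implementing the primitives

In Euclidean space, let $e,f$ be the unit directions of the two segments. The vectors $e-f$ and $e+f$ are orthogonal. So $h^2$ is a function of $t$ plus a convex quadratic in $u$, which is minimised at some $u_0$ independent of $t$.

Clamping $u_0$ to the box at each time gives a pointwise optimal monotone path, as in [2]. It has at most three segments, and their costs are elementary integrals.

For a planar polygonal norm with $q$ sides, an optimal path within a cell again has at most three segments, and its cost can be computed in $O(q)$ time [4, 5].

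Finally, every fixed planar norm is within a factor $1+\varepsilon$ of a polygonal norm with $O(\varepsilon^{-1/2})$ sides. Replacing the norm changes CDTW by a factor of at most $(1+\varepsilon)^2$ [5].
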